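\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rowspan}{\mathrm{rowspan}}
\newcommand{\Al}{A^{1,\dots,\ell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{\textbf{A short proof of one-cycle convergence\\ for partition models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coons, Langer and Ruddy proved that iterative proportional scaling (IPS) reaches the maximum likelihood estimate (MLE) of a partition model in one cycle whenever the matrix of the model has the Generalized Running Intersection Property (GRIP). Their proof derives a formula for the MLE from a toric fiber product and then compares it with the iterates. In this work we prove the theorem with a single summation, which shows that no step of the algorithm disturbs a marginal fitted before it. The argument allows zeros in the data and yields the formula for the MLE as a corollary. We also show that the conservation property behind it characterizes the GRIP.
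\end{abstract}

\section{Introduction}

Iterative proportional scaling (IPS) goes back to Deming and Stephan \cite{DS40}. Given several partitions of a finite state space, it takes them in turn and rescales the current distribution so that each block receives its observed mass. In general a step spoils the fit achieved by the earlier steps, and the maximum likelihood estimate (MLE) is reached only in the limit.

In \cite[Theorem 5.3]{Hab74} Haberman shows that one cycle suffices for a hierarchical model whose facets are ordered according to the running intersection property. In \cite{CLR22} Coons, Langer and Ruddy extend this to arbitrary partitions. They introduce the Generalized Running Intersection Property (GRIP), and their main theorem \cite[Theorem 3.22]{CLR22} states that it implies one-cycle convergence. The theorem applies to balanced, stratified staged trees and, by \cite{CHP24}, to suitable parametrizations of all two-way quasi-independence models with rational MLE.

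The only earlier proof of the theorem that we know of is the one in \cite{CLR22}. It factors the column multiplicities over the integers, compresses the matrix, and identifies the vanishing ideal of the model with a toric fiber product \cite{Sul07}. A theorem of Am\'endola, Kosta and Kubjas \cite[Theorem 5.5]{AKK20} then gives the MLE by induction, and a second induction matches this formula with the output of IPS.

Our proof does not need to know the MLE in advance. Group the states into \emph{cells}, the classes that the partitions already used cannot tell apart. The GRIP arranges the cells into larger sets, the supports of the \emph{florets}, and the next step multiplies the masses of all cells in such a set by one common factor. The set has its observed mass both before and after the step, so the factor is $1$. Hence every earlier marginal survives. Figure \ref{fig:diagram} summarizes the results.

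Preservation of earlier marginals is a classical idea for contingency tables, where multiplying a distribution by a conditional distribution of new variables leaves the law of the old variables unchanged. It is behind the one-cycle convergence of IPS for Jirou\v{s}ek's perfect sequences \cite{Jir00}; see also \cite{Vom99}. What we add is the observation that the GRIP forces the same behavior on a state space with no product structure, and that it is exactly the condition for this behavior.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 box/.style={draw,rounded corners,align=center,font=\small,
 minimum height=1.2cm,minimum width=3.2cm}]
\node[box] (a) at (0,0) {$A$ satisfies\\ the GRIP};
\node[box] (b) at (5.4,0) {IPS steps conserve\\ cell masses};
\node[box] (c) at (10.8,0) {One cycle\\ gives the MLE};
\draw[->,thick] ([yshift=2mm]a.east) --
 node[above,font=\footnotesize]{Lem.~\ref{lem:step}} ([yshift=2mm]b.west);
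\draw[->,thick] ([yshift=-2mm]b.west) --
 node[below,font=\footnotesize]{Prop.~\ref{prop:converse}} ([yshift=-2mm]a.east);
\draw[->,thick] (b.east) --
 node[above,font=\footnotesize]{Thm.~\ref{thm:main}} (c.west);
\end{tikzpicture}
\caption{The implications proved below.}\label{fig:diagram}
\end{figure}

Section \ref{sec:prelim} fixes notation and proves the standard facts that we need about the MLE and IPS. Section \ref{sec:grip} recalls the GRIP and proves one-cycle convergence (Theorem \ref{thm:main}), followed by the formula for the MLE. Section \ref{sec:converse}, which is not needed for the theorem, contains the characterization of the GRIP. We close with a question in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log-Linear Models}

Let $[m]=\{1,\dots,m\}$. For $S\subseteq[m]$ we write $\one_S$ for its indicator vector, and for $x\in\R^m$ we call $x(S)=\sum_{j\in S}x_j$ the \textbf{mass} of $S$ under $x$. The open probability simplex in $\R^m$ is denoted $\Delta_{m-1}$.

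\begin{definition}
A \textbf{partition matrix} has as its rows the indicator vectors of the \textbf{blocks} of a partition of $[m]$. Stacking partition matrices $A^1,\dots,A^k$ gives a \textbf{multipartition matrix} $A=A^{1,\dots,k}$, which may have repeated columns. Its \textbf{partition model} is
\[
\Mcal_A=\{p\in\Delta_{m-1}\mid \log p\in\rowspan(A)\},
\]
and $\Mbar_A$ denotes the Euclidean closure of $\Mcal_A$.
\end{definition}

A \textbf{data vector} is a nonnegative vector $d\in\R^m$ with $d([m])=1$. Its likelihood function is $L(r\mid d)=\prod_j r_j^{d_j}$, where $0^0=1$. A maximizer of $L(\cdot\mid d)$ on $\Mcal_A$ is an \textbf{MLE}, and a maximizer on $\Mbar_A$ is an \textbf{extended MLE}. When $d$ has zeros, an MLE need not exist. By continuity, every MLE is an extended MLE.

We use the easy direction of Birch's theorem \cite{Bir63}.

\begin{prop}\label{prop:birch}
If $p\in\Mbar_A$ and $Ap=Ad$, then $p$ is the unique extended MLE for $d$. In particular, $p$ is the MLE whenever the MLE exists.
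\end{prop}

\begin{proof}
For $r\in\Mcal_A$ the vector $\log r$ is orthogonal to $d-p\in\ker A$, so $L(r\mid d)=L(r\mid p)$. By continuity this holds for all $r\in\Mbar_A$. By Gibbs' inequality, $p$ is the only maximizer of $L(\cdot\mid p)$ among all probability vectors.
\end{proof}

\subsection{Iterative Proportional Scaling}

The algorithm starts from $p^0=(1/m,\dots,1/m)$. For $\ell\in[k]$, step $\ell$ sets
\begin{equation}\label{eq:ips}
p^\ell_j=p^{\ell-1}_j\,\frac{d(c)}{p^{\ell-1}(c)}
\qquad\text{for each block $c$ of $A^\ell$ and each $j\in c$,}
\end{equation}
with $0/0=0$. These $k$ steps form one \textbf{cycle}, which is then repeated. By induction, $d_j>0$ implies $p^\ell_j>0$. So a denominator in \eqref{eq:ips} vanishes only if the numerator does, and in all cases
\begin{equation}\label{eq:fit}
p^\ell(c)=d(c)\qquad\text{for each block $c$ of $A^\ell$.}
\end{equation}

\begin{definition}
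The \textbf{cells of level $\ell$} are the nonempty sets $c_1\cap\dots\cap c_\ell$, where $c_i$ is a block of $A^i$. Thus two indices share a cell exactly when the corresponding columns of $\Al$ are equal.
\end{definition}

\begin{lemma}\label{lem:form}
For $\ell\in[k]$, the vector $p^\ell$ is constant on each cell of level $\ell$ and lies in $\Mbar_{\Al}$.
\end{lemma}

\begin{proof}
By \eqref{eq:fit}, $p^\ell$ is a probability vector. By \eqref{eq:ips}, $mp^\ell_j$ is a product of $\ell$ nonnegative factors, the $i$th of which depends only on the block of $A^i$ containing $j$. This gives the first claim, and the second if all factors are positive. Otherwise replace the zero factors by $\varepsilon>0$, normalize, and let $\varepsilon\to0$.
\end{proof}

\section{Generalized Running Intersection Property}\label{sec:grip}

In this section we recall the GRIP and prove the theorem. Once $\ell\in[k-1]$ is fixed, the letter $b$ always denotes a cell of level $\ell$ and the letter $c$ a block of $A^{\ell+1}$. We call $b$ and $c$ \textbf{connected} if $b\cap c\neq\emptyset$.

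\begin{definition}[{\cite[Definition 3.10]{CLR22}}]\label{def:grip}
The matrix $A^{1,\dots,k}$ satisfies the \textbf{GRIP} if the following hold for each $\ell\in[k-1]$.
\begin{enumerate}
\item[(G1)] For each block $c$, the ratio $|b\cap c|/|b|$ has the same value $\rho_c$ for all cells $b$ connected to $c$.
\item[(G2)] For any two cells, the sets of blocks connected to them are equal or disjoint. These sets are the \textbf{florets}, and the union of the blocks in a floret is its \textbf{support}.
\item[(G3)] If $F$ is the support of a floret, then $\one_F\in\rowspan(\Al)$.
\end{enumerate}
\end{definition}

\begin{remark}
This is the original definition, written with sets in place of matrices. In \cite{CLR22} the indicator vectors of the cells are the rows of a matrix $B_\ell$. A column $j\in b\cap c$ occurs $|b|$ times in $B_\ell$, and $|b\cap c|$ times when $B_\ell$ is stacked on $A^{\ell+1}$. So (G1) says that the stacked matrix is \emph{well-connected}, with connection ratios $\rho_c$. Condition (G2) is the \emph{floret condition}, and the vectors $\one_F$ in (G3) are the rows of $B_\ell\Cap A^{\ell+1}$.
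\end{remark}

Let $F$ be the support of a floret. By (G2), a cell that meets $F$ is connected to precisely the blocks of that floret, and so lies in $F$. Hence the supports partition $[m]$, each of them is both a union of blocks and a union of cells, and (G1) reads
\begin{equation}\label{eq:ratio}
|b\cap c|=\rho_c\,|b|\qquad\text{for all } b,c\subseteq F.
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $A$ satisfy the GRIP, let $\ell\in[k-1]$, and suppose that $\Al p^\ell=\Al d$. Then $p^{\ell+1}(b)=p^\ell(b)$ for every cell $b$ of level $\ell$.
\end{lemma}

\begin{proof}
Write $p=p^\ell$ and $q=p^{\ell+1}$, and let $g_c=d(c)/p(c)$ be the factor applied to the block $c$. Let $F$ be the support of a floret. Since $p$ is constant on cells, \eqref{eq:ratio} gives, for every cell $b\subseteq F$,
\[
q(b)=\sum_{c\subseteq F}g_c\,p(b\cap c)=\gamma\,p(b),
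\qquad\text{where }\gamma=\sum_{c\subseteq F}g_c\,\rho_c .
\]
As $\gamma$ does not depend on $b$, we get $q(F)=\gamma\,p(F)$. But $q(F)=d(F)$ by \eqref{eq:fit}, and $p(F)=d(F)$ by (G3) and the hypothesis. So $\gamma=1$ or $p$ vanishes on $F$, and in both cases $q(b)=p(b)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A=A^{1,\dots,k}$ satisfy the GRIP and let $d$ be any data vector. For each $\ell\in[k]$ we have $\Al p^\ell=\Al d$, and $p^\ell$ is the unique extended MLE for $d$ in the model of $\Al$. In particular, IPS produces the MLE in $\Mcal_A$ after one cycle whenever this MLE exists.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:form} and Proposition \ref{prop:birch}, it suffices to prove $\Al p^\ell=\Al d$. For $\ell=1$ this is \eqref{eq:fit}. Suppose it holds for some $\ell<k$. Every block of $A^1,\dots,A^\ell$ is a union of cells of level $\ell$, so Lemma \ref{lem:step} gives $\Al p^{\ell+1}=\Al p^\ell=\Al d$. Finally, $A^{\ell+1}p^{\ell+1}=A^{\ell+1}d$ by \eqref{eq:fit}.
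\end{proof}

Since $Ap^k=Ad$, further cycles leave $p^k$ unchanged. The formula of \cite[Corollary 3.18]{CLR22}, on which the original proof rests, can now be read off from the iterates.

\begin{cor}\label{cor:formula}
Let $A$ satisfy the GRIP. For $j\in[m]$, let $c_\ell(j)$ be the block of $A^\ell$ containing $j$, and let $F_\ell(j)$ be the support of its floret, with $F_1(j)=[m]$. Let $w_j$ be the number of columns of $A$ equal to column $j$. The MLE for $d$ exists if and only if all entries of $Ad$ are positive, and it is then given by
\[
p^*_j=\frac1{w_j}\prod_{\ell=1}^k\frac{d(c_\ell(j))}{d(F_\ell(j))}.
\]
\end{cor}

\begin{proof}
If $Ad=Ap^k$ has a zero entry, then the unique extended MLE $p^k$ lies outside $\Mcal_A$, so there is no MLE. Otherwise all factors in \eqref{eq:ips} are positive, so $p^k\in\Mcal_A$ is the MLE. In the notation of the proof of Lemma \ref{lem:step}, each block $c\subseteq F$ has
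\[
p(c)=\sum_{b\subseteq F}\rho_c\,p(b)=\rho_c\,d(F),
\qquad\text{so}\qquad g_c=\frac1{\rho_c}\,\frac{d(c)}{d(F)}.
\]
Let $w^\ell_j$ be the size of the cell of level $\ell$ containing $j$. Then $p^1_j=d(c_1(j))/w^1_j$, and $\rho_c=w^{\ell+1}_j/w^\ell_j$ for $c=c_{\ell+1}(j)$. In the product over all steps these sizes telescope to $w^k_j=w_j$.
\end{proof}

\begin{remark}
Summing \eqref{eq:ratio} over $b$ gives $\rho_c=|c|/|F|$, so $|b\cap c|=|b|\,|c|/|F|$ for $b,c\subseteq F$. This is the condition of proportional counts that describes \emph{orthogonal} partitions in the design of experiments; see Tjur \cite{Tju84}.
\end{remark}

\section{Matrices that Conserve Cell Masses}\label{sec:converse}

In this section we show that the conclusion of Lemma \ref{lem:step} implies all three conditions of the GRIP.

\begin{prop}\label{prop:converse}
A multipartition matrix $A^{1,\dots,k}$ satisfies the GRIP if and only if $p^{\ell+1}(b)=p^\ell(b)$ for every positive data vector, every $\ell\in[k-1]$ and every cell $b$ of level $\ell$.
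\end{prop}

\begin{proof}
The GRIP implies these equations by Theorem \ref{thm:main} and Lemma \ref{lem:step}. For the converse, fix $\ell$ and a cell $b$. Let $F_b$ be the union of the blocks connected to $b$, and put
\[
h=\sum_c\frac{|b\cap c|}{|c|}\,\one_c .
\]
Take $f\in\ker\Al$ with all $|f_j|<1/m$. Then $f([m])=0$, so $d=p^0+f$ is a positive data vector. For this $d$ the first $\ell$ steps leave $p^0$ unchanged, and $p^{\ell+1}_j=1/m+f(c)/|c|$ for $j\in c$. Therefore
\[
0=p^{\ell+1}(b)-p^\ell(b)=h\cdot f .
\]
Such vectors $f$ span the kernel, so $h\in\rowspan(\Al)$. In particular $h$ is constant on cells. Let $\kappa>0$ be its value on $b$. As $h$ is also constant on blocks and vanishes outside $F_b$, we have $h=\kappa\one_{F_b}$. Hence $\one_{F_b}\in\rowspan(\Al)$, and $F_b$ is a union of cells.

If $F_b$ and $F_{b'}$ share a block, then $b'$ meets $F_b$. So $b'\subseteq F_b$ and hence $F_{b'}\subseteq F_b$. By symmetry $F_{b'}=F_b$, which proves (G2) and (G3). Summing the entries of $h$ gives $\kappa=|b|/|F_b|$. So for $c$ connected to $b$ we have $|b\cap c|/|b|=|c|/|F_b|$, which by (G2) depends only on $c$. This is (G1).
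\end{proof}

The next statement is announced in \cite[Remark 3.23]{CLR22}, where an argument through the Horn uniformization is mentioned but not given. We use the other direction of Birch's theorem: if the MLE $p^*$ exists, then $Ap^*=Ad$ \cite[Corollary 7.3.9]{Sul18}.

\begin{cor}\label{cor:two}
If IPS on $A^{1,2}$ produces the MLE in one cycle for every positive data vector, then $A^{1,2}$ satisfies the GRIP.
\end{cor}

\begin{proof}
We have $A^1p^2=A^1d=A^1p^1$, and the cells of level $1$ are the blocks of $A^1$. Now apply Proposition \ref{prop:converse}.
\end{proof}

\section{Discussion}\label{sec:disc}

By Proposition \ref{prop:converse}, the GRIP says that each step conserves the \emph{joint} distribution of the earlier partitions. The induction in Theorem \ref{thm:main} needs only their separate marginals to be conserved. For two partitions these requirements coincide. For three they do not, as the device of appending an identity matrix, used in \cite{CLR22}, shows.

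\begin{example}\label{ex:identity}
On $[4]$, let $A^1$ have blocks $\{1,2\},\{3,4\}$, let $A^2$ have blocks $\{1,3\},\{2,4\}$, and let $A^3$ be the identity matrix. The matrix $A^{1,2}$ satisfies the GRIP, with one floret and $\rho_c=1/2$, and $p^3=d$. So for positive data $p^\ell$ is the MLE for $\Al$ at every step. At $\ell=2$, however, all four singletons are supports of florets, while $A^{1,2}$ has rank $3$. Hence (G3) fails.
\end{example}

Thus producing the MLE for $\Al$ at every step does not imply the GRIP, and \cite[Question 1]{CLR22}, as stated there, has a negative answer. The model in Example \ref{ex:identity} is also represented by $A^3$ alone, which does satisfy the GRIP. This suggests a version of the question for models, which we leave open.

\begin{question}
Suppose that $p^\ell$ is the MLE for $\Al$ for every $\ell\in[k]$ and every positive data vector. Is there a multipartition matrix with the same rowspan as $A$ that satisfies the GRIP?
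\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AKK20}
C.~Am\'endola, D.~Kosta and K.~Kubjas.
Maximum likelihood estimation of toric Fano varieties.
\emph{Algebraic Statistics} 11 (2020), 5--30.

\bibitem{Bir63}
M.~W. Birch.
Maximum likelihood in three-way contingency tables.
\emph{J. Roy. Statist. Soc. Ser. B} 25 (1963), 220--233.

\bibitem{CHP24}
J.~I. Coons, H.~A. Harrington and N.~C. Paul.
Geometry of rational quasi-independence models as toric fiber products.
arXiv:2405.13897 (2024).

\bibitem{CLR22}
J.~I. Coons, C.~Langer and M.~Ruddy.
Rational partition models under iterative proportional scaling.
arXiv:2206.00173 (2022). All references to this work are to the arXiv text.

\bibitem{DS40}
W.~E. Deming and F.~F. Stephan.
On a least squares adjustment of a sampled frequency table when the expected marginal totals are known.
\emph{Ann. Math. Statist.} 11 (1940), 427--444.

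\bibitem{Hab74}
S.~J. Haberman.
\emph{The Analysis of Frequency Data}.
University of Chicago Press, 1974.

\bibitem{Jir00}
R.~Jirou\v{s}ek.
Marginalization in composed probabilistic models.
In \emph{Proceedings of the 16th Conference on Uncertainty in Artificial Intelligence}, 2000. arXiv:1301.3866.

\bibitem{Sul07}
S.~Sullivant.
Toric fiber products.
\emph{J. Algebra} 316 (2007), 560--577.

\bibitem{Sul18}
S.~Sullivant.
\emph{Algebraic Statistics}.
Graduate Studies in Mathematics 194, American Mathematical Society, 2018.

\bibitem{Tju84}
T.~Tjur.
Analysis of variance models in orthogonal designs.
\emph{Internat. Statist. Rev.} 52 (1984), 33--65.

\bibitem{Vom99}
J.~Vomlel.
\emph{Methods of Probabilistic Knowledge Integration}.
PhD thesis, Czech Technical University, Prague, 1999.

\end{thebibliography}

\end{document}
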